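# A short proof of Sjöstrand's Weyl law for multiplicative random perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sjöstrand proved that the eigenvalues of a complex symmetric semiclassical operator obey a Weyl law after a small random potential is added. The hard step is to find one potential for which a certain determinant is not too small. We replace his iterative construction by a maximum principle. It rests on the fact that the Hessian of the log-determinant with respect to the potential is essentially minus the pointwise square of the Green function. The remaining steps are also proved directly, from textbook facts. The resulting estimate is slightly stronger than the original one.

## 1. Introduction

### 1.1. Setting

Let $m\ge1$ be an order function on $\mathbb R^{2n}$, and let $S(m)$ be the class of symbols all of whose derivatives are $O(m)$. Let $P(\rho;h)\sim p+hp_1+\cdots$ in $S(m)$. We also write $P$ for its $h$-Weyl quantization, with its natural domain $H(m)\subset L^2(\mathbb R^n)$. Assume that $|p-z_1|\ge m/C$ for some $z_1\in\mathbb C$, and that
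$$P(x,-\xi;h)=P(x,\xi;h).\tag{1.1}$$

Let $\Sigma=\overline{p(\mathbb R^{2n})}$, and let $\Sigma_\infty$ be the set of accumulation values of $p$ at infinity. Let $\Omega\Subset\mathbb C$ be open and simply connected, with $\overline\Omega\cap\Sigma_\infty=\emptyset$ and $\Omega\not\subset\Sigma$. Let $\Gamma\Subset\Omega$ have smooth boundary. Assume that for some $\kappa\in(0,1]$ and some neighbourhood $Z$ of $\partial\Gamma$,
$$\operatorname{vol}\{\rho:|p(\rho)-z|^2\le t\}\le Ct^\kappa\qquad(z\in Z,\ 0\le t\le 1/C).\tag{1.2}$$

Let $\chi_0\in C_0^\infty(\mathbb R^n)$ equal $1$ near the closure of the $x$-projection of $p^{-1}(\Omega)$. Identify a neighbourhood of $\operatorname{supp}\chi_0$ with an open subset of a compact $n$-manifold $X$ carrying a smooth positive density. Let $\widetilde R$ be an $h$-independent positive elliptic second order operator on $X$ with smooth coefficients. Let $(e_k)$ be an orthonormal eigenbasis, with $h^2\widetilde Re_k=\mu_k^2e_k$ and $0<\mu_1\le\mu_2\le\cdots$. Given $L=L(h)$, put
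$$D=\#\{k:\mu_k\le L\},\qquad \phi_k=\chi_0e_k,\qquad q_\alpha=\sum_{k\le D}\alpha_k\phi_k\quad(\alpha\in\mathbb C^D).$$

Write $d\nu=(2\pi h)^{-n}dx\,d\xi$ and $\Gamma_r=\{z:\operatorname{dist}(z,\partial\Gamma)<r\}$. For a potential $V$, the error in the Weyl law is
$$\mathcal E(V)=\big|\#(\sigma(P+V)\cap\Gamma)-\nu(p^{-1}(\Gamma))\big|,$$
where eigenvalues are counted with algebraic multiplicity. Constants $C$ depend only on the $h$-independent data, and $h$ is always small enough in terms of these data.

### 1.2. The known result

**Theorem A** (Sjöstrand [S1, Theorem 1.1]). *Fix $s>\frac n2$, $0<\epsilon<s-\frac n2$, $N_4>0$ and*
$$M\ge\frac{3n-\kappa}{s-\frac n2-\epsilon},\qquad \widetilde M\ge\tfrac{3n}2-\kappa+(\tfrac n2+\epsilon)M,\qquad N_1=\widetilde M+sM+\tfrac n2 .$$
*Suppose that $0<\tau_0\le\sqrt h$ and*
$$h^{\frac{\kappa-3n}{s-n/2-\epsilon}}\ll L\le Ch^{-M},\qquad C^{-1}h^{-(\frac n2+\epsilon)M+\kappa-\frac{3n}2}\le R\le Ch^{-\widetilde M}.$$
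*Let $\alpha$ have density proportional to $e^{\Phi}$ on the ball $|\alpha|\le R$ of $\mathbb C^D$, with $|\nabla\Phi|\le Ch^{-N_4}$. Put*
$$\delta=\tau_0h^{N_1+n},\qquad \epsilon_0=\big(h^\kappa+h^n\ln\tfrac1h\big)\big(\ln\tfrac1{\tau_0}+(\ln\tfrac1h)^2\big).$$
*Then for $0<r\le1/C$ and $\tilde\epsilon\ge C\epsilon_0$,*
$$\mathcal E(\delta h^{N_1}q_\alpha)\le\frac C{h^n}\Big(\frac{\tilde\epsilon}r+r+\ln\tfrac1r\,\operatorname{vol}p^{-1}(\Gamma_r)\Big)$$
*with probability at least*
$$1-\frac{C\epsilon_0}{r\,h^{n+\max(n(M+1),\,N_4+\widetilde M)}}\,e^{-\tilde\epsilon/(C\epsilon_0)}.$$

This followed work of Hager [Ha] in dimension one, and of Hager and Sjöstrand [HS] on non-multiplicative perturbations.

The proof in [S1] reduces to a matrix by a Grushin problem and establishes regularity and localization of singular vectors. It then constructs sums of Dirac masses and approximates them by admissible potentials. This lifts only a fixed fraction of the small singular values, so it is iterated $O(\ln\frac1h)$ times, with a new Grushin problem each time. The proof also imports from [HS] a small-scale functional calculus and a theorem on zeros of holomorphic functions.

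To my knowledge, all later treatments keep this scheme. They include the version on manifolds [S2], the monograph [S4], and Bertoni's recent version on quantized tori [Bt].

### 1.3. What is new

We prove the following theorem without any of the constructions just listed. Write $\|f\|_{H_h^s}=\|(1-h^2\Delta)^{s/2}f\|_{L^2}$.

**Theorem B.** *Fix $s>n/2$ and $M>0$. Let $L$, $\eta>0$ and a deterministic potential $V_0$ satisfy*
$$h^{-2n/s}\le L\le Ch^{-M},\qquad \|V_0\|_{H_h^s}+\eta L^s\le Ch^{1+n/2}.\tag{1.3}$$
*Let $\alpha$ have density proportional to $e^\Phi$, with $\Phi\in C^1$, on the unit ball of $\mathbb C^D$ or of $\mathbb R^D$. Put $\Lambda=D+\sup|\nabla\Phi|$. Then for $0<r\le1/C$ and $t>0$, with probability at least $1-C\Lambda e^{-t}$,*
$$\mathcal E(V_0+\eta q_\alpha)\le\nu(p^{-1}(\Gamma_r))+C\,\frac tr\,h^{\kappa-n}\ln\frac1\eta .\tag{1.4}$$

**Theorem B implies Theorem A.** Rescale $\alpha$ to the unit ball, and take $V_0=0$ and $\eta=\tau_0h^{2N_1+n}R$. Then $L^s\ge h^{\kappa-3n}\ge h^{-2n}$ and $\eta L^s\le C\tau_0h^{N_1+3n/2}$, so (1.3) holds. Since $D\le C(L/h)^n$, we have
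$$\Lambda\le Ch^{-\max(n(M+1),\,N_4+\widetilde M)}.$$
Since $R\ge1$ and $\tau_0\le\sqrt h$, we have $h^\kappa\ln\frac1\eta\le Ch^\kappa\ln\frac1{\tau_0}\le C\epsilon_0$. Now take $t=\tilde\epsilon/\epsilon_0$ and note that $\epsilon_0/(rh^n)\ge1$. ∎

The same deduction shows that $\epsilon_0$ can be replaced by $h^\kappa\ln\frac1{\tau_0}$. Thus the term $(\ln\frac1h)^2$, which was the cost of the iteration, disappears. The factor $\ln\frac1r$ also disappears, though remainders without it are already known; see [S3] and [Bt]. Theorem B includes the variants in [S1] with real coefficients and with a background potential.

The new idea is easiest to see when $P$ is a complex symmetric matrix and $G=(P+\operatorname{diag}\alpha-z)^{-1}$. Then
$$\partial_{\alpha_k}\partial_{\alpha_l}\ln\det(P+\operatorname{diag}\alpha-z)=-G_{kl}G_{lk}=-G_{kl}^2 .$$
If the determinant is very small, then $G$ is large, so this Hessian is large. Hence $\ln|\det|$ is strongly convex in some real direction, which is incompatible with being at a suitably penalized maximum. Section 5 carries out this argument for operators.

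The other sections adapt known ideas, with full proofs:

- The determinant in Section 3 is that of [HS] and [S1].
- Section 4 uses the coherent state argument of Berezin [Be] and Lieb [Li] in place of functional calculus.
- Section 6 streamlines the argument along rays in [S1, §8].
- Section 7 uses Girko's logarithmic potential method [Gi], together with an exponential moment. For its use in proving weak convergence in this subject, see [Ol].

A quadratically penalized log-discriminant is used for a different regularization problem in [Co].

## 2. Textbook facts

We write $\|\cdot\|$ for the $L^2$ norm and operator norm, and $\|\cdot\|_1$ for the trace norm. Besides elementary complex analysis and the basic properties of Fredholm determinants [GK], we use the following.

**Weyl calculus** [DS, Chapters 7–9].

- If $a\in S(m_1)$ and $b\in S(m_2)$, then $\operatorname{Op}(a)\operatorname{Op}(b)$ has symbol $ab+O(h)$ in $S(m_1m_2)$.
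- Symbols in $S(1)$ give uniformly bounded operators on each $H_h^\sigma$.
- If $a\in S(m)$ and $|a|\ge m/C$, then $\operatorname{Op}(a):H(m)\to L^2$ is invertible for small $h$. The inverse has symbol $1/a+O(h)$ in $S(1/m)$.
- If $a$ is bounded in the Schwartz space, then $\|\operatorname{Op}(a)\|_1=O(h^{-n})$ and $\operatorname{Op}(a)=O(1):H_h^{-s}\to H_h^s$.
- The adjoint of $\operatorname{Op}(a)$ has symbol $\bar a$. Its transpose for the bilinear pairing $\int fg$ has symbol $a(x,-\xi)$.

**Sobolev spaces.** For $s>n/2$, the space $H^s$ is an algebra embedded in the bounded continuous functions. The dilation $x\mapsto hx$ gives
$$\|f\|_\infty\le Ch^{-n/2}\|f\|_{H_h^s},\qquad \|fg\|_{H_h^s}\le Ch^{-n/2}\|f\|_{H_h^s}\|g\|_{H_h^s}.\tag{2.1}$$

**Eigenfunction expansions** [Sh]. Weyl's law gives $D\le C(L/h)^n$, and $H^s(X)$ is the domain of $\widetilde R^{s/2}$. Thus for $f=\sum c_ke_k$,
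$$\|f\|^2+h^{2s}\|f\|_{H^s}^2\asymp\sum(1+\mu_k^{2s})|c_k|^2 .$$
On $\mathbb R^n$, the left side is equivalent to $\|f\|_{H_h^s}^2$. Multiplication by $\chi_0$ and by smooth density factors is bounded on $L^2$ and $H^s$. Therefore, for $L\ge 1$ and functions $f$ on $\mathbb R^n$,
$$\|q_\alpha\|_{H_h^s}\le CL^s|\alpha|,\tag{2.2}$$
$$\sum_{k\ge1}\Big|\int f\phi_k\,dx\Big|^2\asymp\|\chi_0f\|^2,\qquad \sum_{k>D}\Big|\int f\phi_k\,dx\Big|^2\le CL^{-2s}\|f\|_{H_h^s}^2.\tag{2.3}$$

**Coherent states** [Fo]. For $\rho=(x,\xi)$ put
$$g_\rho(y)=(\pi h)^{-n/4}e^{iy\cdot\xi/h-|y-x|^2/(2h)},\qquad \gamma_h(\rho)=(\pi h)^{-n}e^{-|\rho|^2/h}.$$
Then $\|g_\rho\|=1$, and for $b\in S(1)$,
$$\langle\operatorname{Op}(b)g_\rho,g_\rho\rangle=(b*\gamma_h)(\rho),\qquad \int b(\rho)|\langle f,g_\rho\rangle|^2d\nu=\langle\operatorname{Op}(b*\gamma_h)f,f\rangle.\tag{2.4}$$
In particular $\int|\langle f,g_\rho\rangle|^2d\nu=\|f\|^2$. By the singular value decomposition, it follows that $\int|\langle Eg_\rho,g_\rho\rangle|\,d\nu\le\|E\|_1$ for every trace class operator $E$.

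## 3. The determinant

Pick $z_0\in\Omega\setminus\Sigma$, and identify $\Omega$ diffeomorphically with the unit disc so that $z_0$ is the centre. Let $\Omega'\Subset\Omega$ correspond to a concentric disc containing $\overline\Gamma$. We may assume $Z\subset\Omega'$.

Pushing points radially outwards gives a smooth map $\vartheta:\mathbb C\setminus\{z_0\}\to\mathbb C$ that is the identity outside a compact subset of $\Omega$ and whose range avoids a neighbourhood of $\overline{\Omega'}$. Put
$$\tilde p=\vartheta\circ p,\qquad w=\tilde p-p,\qquad W=\operatorname{Op}(w).$$
Then $w$ is smooth, even in $\xi$, and compactly supported in $p^{-1}(\Omega)$. For $z\in\Omega'$ we have $|\tilde p-z|\ge1/C$ and $m\le C|p-z_1|\le C(1+|\tilde p-z|)$. Hence $|\tilde p-z|\ge m/C$. In the same way, $|p-z_0|\ge m/C$.

From now on $z\in\Omega'$ and $V=V_0+\eta q_\alpha$, where $\alpha\in\mathbb C^D$ and $|\alpha|<10$. By (1.3), $\eta\le h$. By (1.3), (2.1), (2.2) and duality, multiplication by $V$ is $O(h)$ on $L^2$ and on $H_h^{\pm s}$. A Neumann series then shows that
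$$\widetilde G=(P+W+V-z)^{-1}$$
exists and is $O(1)$ on these three spaces. Define
$$A=1-\widetilde GW,\qquad F(z,\alpha)=\det A .$$
The function $F$ is holomorphic. Since $P+V-z=(1-W\widetilde G)\widetilde G^{-1}$ and $\det(1-W\widetilde G)=F$, the resolvent $G=(P+V-z)^{-1}$ exists exactly when $F\ne0$. In that case the resolvent identity gives $A^{-1}=1+GW$, $A^{-1}\widetilde G=G$, and
$$B:=G-\widetilde G=\widetilde GWG=\widetilde GW\widetilde G+\widetilde GWGW\widetilde G.\tag{3.1}$$
From $d\widetilde G=-\widetilde G(dV-dz)\widetilde G$ and cyclicity of the trace, we get
$$d\ln F=\operatorname{tr}(A^{-1}dA)=\operatorname{tr}\big((dV-dz)B\big).\tag{3.2}$$

Ellipticity of $p-z_0$ gives $F(z_0,\alpha)\ne0$, so the zeros of $F(\cdot,\alpha)$ are isolated. Since $\widetilde G$ is holomorphic, (3.2) shows that the order of a zero is the trace of the Riesz projection $-\frac1{2\pi i}\oint G\,dz$. Thus the zeros are the eigenvalues of $P+V$ in $\Omega'$, with algebraic multiplicity.

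The principal symbol of $A$ is $a_z=(p-z)/(\tilde p-z)$, which equals $1$ outside $\operatorname{supp}w$. Put
$$u(z,\alpha)=\ln|F(z,\alpha)|-\int\ln|a_z|\,d\nu .$$
This is locally integrable in $z$. Since $\Delta\ln|z|=2\pi\delta_0$ and $\tilde p$ avoids $\Omega'$, Fubini's theorem gives, for $\psi\in C_0^\infty(\Omega')$,
$$\sum_{\lambda\in\sigma(P+V)\cap\Omega'}\psi(\lambda)-\int\psi\circ p\,d\nu=\frac1{2\pi}\int u(z,\alpha)\,\Delta\psi(z)\,d^2z.\tag{3.3}$$
It remains to show that $|u|$ is usually small near $\partial\Gamma$.

## 4. Deterministic bounds

**Proposition 1.** *There is a constant $C_0$ such that, with $N=C_0h^{\kappa-n}$,*
$$-N\ln\max(h^{-1},\|G\|)\le u(z,\alpha)\le N\ln\tfrac1h$$
*whenever $z\in Z$ and $F(z,\alpha)\neq0$.*

*Proof.* Let $b=|a_z|^2$. The set $\{b<1\}$ lies in the compact set $\operatorname{supp}w$, on which $\tilde p-z$ is bounded. So (1.2) gives
$$\nu\{b\le t\}\le Ch^{-n}t^\kappa\qquad(0\le t<1).\tag{4.1}$$
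In particular $\ln b\in L^1(\nu)$.

Write $E=O_*(h)$ if $\|E\|+h^n\|E\|_1\le Ch$. With $\widetilde G_0=(P+W-z)^{-1}$, we have
$$A=1-\widetilde G_0W+\widetilde GV\widetilde G_0W=\operatorname{Op}(a_z)+O_*(h).$$
Also $b*\gamma_h-b=O(h)$ in the Schwartz space, by Taylor's formula. Hence
$$A^*A=\operatorname{Op}(b)+O_*(h)=\operatorname{Op}(b*\gamma_h)+O_*(h).\tag{4.2}$$

Let $(f_j)$ be an orthonormal eigenbasis of $A^*A$, with eigenvalues $\sigma_j>0$. Then $2\ln|F|=\sum\ln\sigma_j$, and the sum converges absolutely. The weights $k_j(\rho)=|\langle f_j,g_\rho\rangle|^2$ satisfy $\sum_jk_j=1$ and $\int k_j\,d\nu=1$. By (2.4) and (4.2),
$$\sum_j\sigma_jk_j(\rho)=b(\rho)+\theta(\rho),\qquad \int b\,k_j\,d\nu=\sigma_j+\theta_j,$$
where
$$|\theta|,\ |\theta_j|\le Ch,\qquad \int|\theta|\,d\nu+\sum_j|\theta_j|\le Ch^{1-n}.$$
Jensen's inequality gives $\sum_jk_j\ln\sigma_j\le\ln(b+\theta)$ and $\int k_j\ln b\,d\nu\le\ln(\sigma_j+\theta_j)$. Integrate the first inequality and sum the second. This yields
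$$-\sum_j\ln\Big(1+\frac{|\theta_j|}{\sigma_j}\Big)\le2u\le\int\ln\Big(1+\frac{|\theta|}b\Big)d\nu.\tag{4.3}$$

We also need the analogue of (4.1) for the $\sigma_j$. Let $h\le t\le\frac14$. If $\sigma_j\le t$, Markov's inequality shows that $k_j\,d\nu$ gives mass at least $\frac12$ to $\{b\le2(t+Ch)\}$. Summing over such $j$, we get
$$\#\{j:\sigma_j\le t\}\le2\nu\{b\le2(t+Ch)\}\le Ch^{-n}t^\kappa.\tag{4.4}$$

In the integral in (4.3), the region $b>\frac14$ contributes at most $Ch^{1-n}\le Ch^{\kappa-n}$. For dyadic $t\le\frac14$, the shell $t/2<b\le t$ contributes at most $Ch^{-n}t^\kappa\ln(1+Ch/t)$. Because $\kappa\le1$, this is $O(h^{\kappa-n})$ for each of the $O(\ln\frac1h)$ shells with $t\ge h$. The shells with $t<h$ contribute $O(h^{\kappa-n})$ in total. This proves the upper bound.

By (4.4), the same estimate applies to the terms with $\sigma_j>h$ in the sum in (4.3). There are $O(h^{\kappa-n})$ other terms, each at most $\ln(1+Ch\|A^{-1}\|^2)$. Since $\|A^{-1}\|\le1+C\|G\|$, the lower bound follows. ∎

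## 5. One good potential

The next lemma is the only place where the symmetry (1.1) is needed.

**Lemma 2.** *There is a constant $J\ge1$ with the following property. If $F(z,\alpha)\ne0$ and $\|G\|\ge h^{-J}$, then some unit vector $v\in\mathbb C^D$ satisfies*
$$\frac{d^2}{dt^2}\Big|_{t=0}\ln|F(z,\alpha+tv)|\ge h^J\eta^2\|G\|^2\qquad(t\in\mathbb R).$$

*Proof.* Write $g=\|G\|\ge1/h$.

*Step 1: the Hessian.* By (3.1), $\|B\|_1\le Ch^{-n}g$ and $B=O(g):H_h^{-s}\to H_h^s$. The Dirac mass $\delta_y$ has $H_h^{-s}$ norm $Ch^{-n/2}$. So $B$ has the continuous kernel $\beta(x,y)=(B\delta_y)(x)$, and $\|\beta(\cdot,y)\|_{H_h^s}\le Ch^{-n/2}g$. By (2.1),
$$\|\beta(\cdot,y)^2\|_{H_h^s}\le Ch^{-3n/2}g^2.\tag{5.1}$$
The operators $P$, $W$ and $V$ equal their transposes, and hence so do $G$, $\widetilde G$ and $B$. Thus $\beta(x,y)=\beta(y,x)$, and
$$c_{kl}:=\operatorname{tr}(\phi_kB\phi_lB)=\iint\beta(x,y)^2\phi_k(x)\phi_l(y)\,dx\,dy .$$

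For $k,l\le D$, formula (3.2) gives $\partial_{\alpha_k}\ln F=\eta\operatorname{tr}(\phi_kB)$. Moreover,
$$\partial_{\alpha_l}B=-\eta\,(G\phi_lG-\widetilde G\phi_l\widetilde G)=-\eta\,(B\phi_lB+B\phi_l\widetilde G+\widetilde G\phi_lB).$$
By (2.1) and (2.2), $\|\phi_k\|_\infty\le Ch^{-n/2}L^s$. Therefore
$$\partial_{\alpha_k}\partial_{\alpha_l}\ln F=-\eta^2\big(c_{kl}+O(h^{-2n}L^{2s}g)\big).\tag{5.2}$$

*Step 2: some entry is large.* Since $\chi_0w=w$, we have $W=W\chi_0+O(h)=\chi_0W+O(h)$ in operator norm. So (3.1) gives
$$g\le C+C\|WGW\|\le C+C\|\chi_0B\chi_0\|+Chg ,$$
and hence $\|\chi_0B\chi_0\|\ge g/C$. Bound this norm by the Hilbert–Schmidt norm, apply Cauchy–Schwarz, and then use the first part of (2.3) in each variable:
$$\frac{g^2}C\le\iint|\chi_0(x)\chi_0(y)\beta(x,y)|^2dx\,dy\le\|\chi_0\|^2\,\|(\chi_0\otimes\chi_0)\beta^2\|_{L^2}\le C\Big(\sum_{k,l\ge1}|c_{kl}|^2\Big)^{1/2}.$$
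On the other hand, (2.3), (5.1) and $L^s\ge h^{-2n}$ give
$$\sum_{k>D}\sum_{l\ge1}|c_{kl}|^2\le C\int|\chi_0(y)|^2\sum_{k>D}\Big|\int\beta(x,y)^2\phi_k(x)\,dx\Big|^2dy\le CL^{-2s}h^{-3n}g^4\le Ch^ng^4 .$$
By symmetry, the terms with $l>D$ obey the same bound. So $\sum_{k,l\le D}|c_{kl}|^2\ge g^4/C$, and $|c_{kl}|\ge g^2/(CD)$ for some $k,l\le D$.

*Step 3: the direction.* Both $D$ and $L$ are bounded by fixed powers of $1/h$. Hence, if $J$ is large and $g\ge h^{-J}$, the entry (5.2) with these indices has modulus at least $\eta^2g^2/(CD)$. By polarization, some unit vector $v$ satisfies
$$\Big|\sum_{k,l\le D}v_kv_l\,\partial_{\alpha_k}\partial_{\alpha_l}\ln F\Big|\ge\frac{\eta^2g^2}{CD}\ge h^J\eta^2g^2 .$$
Multiply $v$ by a complex number of modulus one so that the sum becomes positive. The sum is then the second derivative in the statement. ∎

**Proposition 3.** *If $z\in Z$ and $F(z,0)\ne0$, there is $\alpha^*\in\mathbb C^D$ with $|\alpha^*|\le\frac12$ and $u(z,\alpha^*)\ge-CN\ln\frac1\eta$.*

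*Proof.* Put $\lambda=h^J\eta^2/(2N)$. Let $\alpha^*$ maximize the continuous function
$$\Psi(\alpha)=e^{2u(z,\alpha)/N}-\lambda|\alpha|^2$$
on the ball $|\alpha|\le\frac12$. Then $\Psi(\alpha^*)\ge\Psi(0)>0$, so $F(z,\alpha^*)\ne0$. Below, $u$ and $G$ are evaluated at $\alpha^*$.

Suppose that $|\alpha^*|<\frac12$ and $\|G\|\ge h^{-J}$. Proposition 1 gives $e^{2u/N}\ge\|G\|^{-2}$. Differentiating twice in the direction supplied by Lemma 2, we get
$$\Psi''=e^{2u/N}\Big(\frac{2u''}N+\frac{4(u')^2}{N^2}\Big)-2\lambda\ge\frac{2h^J\eta^2}N-2\lambda>0 .$$
This is impossible at an interior maximum. So one of two cases holds:

- $|\alpha^*|=\frac12$. Then $\Psi(\alpha^*)>0$ gives $e^{2u/N}\ge\lambda/4$.
- $\|G\|<h^{-J}$. Then Proposition 1 gives $e^{2u/N}\ge h^{2J}$.

Since $\eta\le h$, both lower bounds are at least $\eta^C$. ∎

## 6. Most potentials are good

We need a form of Cartan's classical estimate.

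**Lemma 4.** *Let $T>0$, and let $f$ be holomorphic near the disc $|\zeta|\le8$, with $|f|\le e^T$ on that disc and $|f(0)|\ge e^{-T}$. Then for every line segment $I$ in the disc $|\zeta|\le2$,*
$$\int_I|f(\zeta)|^{-1/(6T)}\,|d\zeta|\le C,$$
*where $C$ is an absolute constant.*

*Proof.* Let $\zeta_1,\dots,\zeta_k$ be the zeros of $f$ in $|\zeta|\le4$. Jensen's formula gives $k\ln2\le2T$, so $k\le3T$. Write $f=f_1\prod_j\frac{\zeta-\zeta_j}4$.

Each linear factor has modulus at least $1$ on $|\zeta|=8$ and at most $1$ at the origin. So $|f_1|\le e^T$ and $|f_1(0)|\ge e^{-T}$. The function $T-\ln|f_1|$ is nonnegative and harmonic in $|\zeta|<4$, and Harnack's inequality gives $|f_1|\ge e^{-5T}$ for $|\zeta|\le2$. This settles the case $k=0$.

If $k\ge1$ and $|\zeta|\le2$, then $|\zeta-\zeta_j|\le6$, and the inequality of arithmetic and geometric means gives
$$|f(\zeta)|^{-1/(6T)}\le e\prod_j\Big(\frac6{|\zeta-\zeta_j|}\Big)^{1/(2k)}\le\frac ek\sum_j\Big(\frac6{|\zeta-\zeta_j|}\Big)^{1/2}.$$
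The integral of the right side over $I$ is bounded by an absolute constant. ∎

**Proposition 5.** *There is a constant $C_1$ such that, with $T=C_1h^{\kappa-n}\ln\frac1\eta$,*
$$\mathbb E\,e^{|u(z,\alpha)|/(6T)}\le C\Lambda\qquad\text{for almost every }z\in Z.$$

*Proof.* Fix $z\in Z$ outside the discrete set where $F(z,0)=0$, and omit $z$ from the notation. By Propositions 1 and 3, if $C_1$ is large, then $u\le T$ for $|\alpha|<10$ and $u(\alpha^*)\ge-T$. Now $e^u$ is a constant multiple of $|F|$. So Lemma 4 gives
$$\int_Ie^{-u(\alpha^*+\zeta\omega)/(6T)}\,|d\zeta|\le C\tag{6.1}$$
for every $\omega\in\mathbb C^D$ with $|\omega|\le1$ and every segment $I$ in $|\zeta|\le2$.

If the random vector is real, we first make $\alpha^*$ real. Write $\alpha^*=\alpha'+i\alpha''$ with $\alpha',\alpha''\in\mathbb R^D$, and choose the sign so that $\pm\alpha'\cdot\alpha''\le0$. The real points $\alpha'\pm t\alpha''$, $0\le t\le1$, have norm at most $\frac12$. By (6.1) with $\omega=\alpha''$ and $I=-i\pm[0,1]$, one of them satisfies $u\ge-CT$. Take it as the new $\alpha^*$ and enlarge $C_1$. Then (6.1) holds again.

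Use polar coordinates $\alpha=\alpha^*+t\omega$, with $|\omega|=1$, in the space where $\alpha$ takes its values. Its real dimension is $d\le2D$. Given $\omega$, the variable $t$ has a probability density
$$\varrho(t)\ \propto\ t^{d-1}e^{\Phi(\alpha^*+t\omega)}\quad\text{on }[0,\ell(\omega)],\qquad\tfrac12\le\ell(\omega)\le\tfrac32 .$$
We have $(\ln\varrho)'\ge-\Lambda$ everywhere, and $(\ln\varrho)'\le8\Lambda$ for $t\ge\frac14$. So for each $t$ there is an interval of length $1/(8\Lambda)\le\frac18$ on which $\varrho\ge\varrho(t)/e$: take it immediately to the right of $t$ if $t\le\frac38$, and immediately to the left otherwise. Since $\int\varrho=1$, it follows that $\varrho\le8e\Lambda$.

Apply (6.1) with $I=[0,\ell(\omega)]$ and average over $\omega$. This gives $\mathbb E\,e^{-u/(6T)}\le C\Lambda$. Since $u\le T$, the proposition follows. ∎

## 7. Proof of Theorem B

For $r\le1/C$, the set $\Gamma_r$ lies in $Z$ and has area $|\Gamma_r|\le Cr$. Let
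$$Y(\alpha)=\frac1{|\Gamma_r|}\int_{\Gamma_r}|u(z,\alpha)|\,d^2z .$$
Jensen's inequality, Tonelli's theorem and Proposition 5 give $\mathbb E\,e^{Y/(6T)}\le C\Lambda$. By Markov's inequality,
$$\mathbb P(Y>6Tt)\le C\Lambda e^{-t}.\tag{7.1}$$

Mollify, at scale $r/4$, the indicator functions of $\{\operatorname{dist}(\cdot,\mathbb C\setminus\Gamma)>r/2\}$ and $\{\operatorname{dist}(\cdot,\Gamma)<r/2\}$. This gives $\psi_-,\psi_+\in C_0^\infty(\Omega')$ with
$$0\le\psi_-\le1_\Gamma\le\psi_+\le1,\qquad \psi_+-\psi_-\le1_{\Gamma_r},\qquad|\Delta\psi_\pm|\le Cr^{-2}1_{\Gamma_r}.$$
The number of eigenvalues in $\Gamma$ lies between $\sum\psi_-(\lambda)$ and $\sum\psi_+(\lambda)$. Applying (3.3) to both functions, we obtain
$$\mathcal E(V)\le\nu(p^{-1}(\Gamma_r))+Cr^{-2}\int_{\Gamma_r}|u|\,d^2z\le\nu(p^{-1}(\Gamma_r))+\frac{CY}r .$$
Together with (7.1) and the value of $T$, this is (1.4). Theorems B and A are proved. ∎

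**Remark 1 (families of domains).** Suppose $\Gamma$ ranges over a family satisfying the hypotheses uniformly. The proof of (7.1) applies to the mean of $|u|$ over any square contained in $Z$. Apply it to all $O(r^{-2})$ such squares in a grid of mesh $r$. Each $\Gamma_r$ is covered by $O(1/r)$ of them. So (1.4) holds simultaneously for the whole family with probability at least $1-C\Lambda r^{-2}e^{-t}$. This recovers the simultaneous version stated in [S1].

**Remark 2 (zero modes).** One may allow $\widetilde R\ge0$ to have a kernel and omit the modes with $\mu_k=0$ from $q_\alpha$. Only the lower bound in (2.3) needs checking. The kernel is finite dimensional and independent of $h$. By unique continuation, it contains no nonzero function supported in $\operatorname{supp}\chi_0$. So the orthogonal projection onto it has norm less than $1$ on functions supported there, and the lower bound persists.
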